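\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Opt}{\mathrm{OptComp}}
\newcommand{\ov}{\mathrm{ov}}
\newcommand{\Part}{\#\textsc{Partition}}

\title{A Short Proof that Computing the Optimal Composition\\ of Differential Privacy is \#P-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Murtagh and Vadhan (TCC'16) characterized the best privacy guarantee for a composition of $k$ algorithms with parameters $(\epsilon_1,\delta_1),\ldots,(\epsilon_k,\delta_k)$, and proved that computing it is $\#P$-complete, even when every $\delta_i$ is zero and $\sum_i\epsilon_i$ is at most any prescribed constant. We give a short, self-contained proof of both statements. The characterization follows by induction from one inequality about sums of minima, with no simulation by randomized response. Hardness follows by one reduction from $\Part$: if the $\epsilon_i$ are the input integers scaled down by a large factor, then the answer can be read off the slope of the optimal privacy curve at $\epsilon_g=0$.
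\end{abstract}

\section{Introduction}

Differential privacy limits how much the output of a data analysis can depend on any one person's record. Two databases are \emph{neighboring} when they differ in at most one row, and the requirement is that such databases be hard to tell apart.

\begin{definition}[Differential Privacy \cite{DMNS06,DKMMN06}]
A randomized algorithm $M$ is \emph{$(\epsilon,\delta)$-differentially private}, or $(\epsilon,\delta)$-DP, if
\[
\Pr[M(D_0)\in T]\le e^{\epsilon}\Pr[M(D_1)\in T]+\delta
\]
for every set $T$ of outputs and all neighboring $D_0,D_1$.
\end{definition}

The \emph{composition} $(M_1,\ldots,M_k)$ runs $k$ algorithms on one database with independent coins and releases all of their outputs. If each is $(\epsilon,\delta)$-DP, the composition is $(k\epsilon,k\delta)$-DP \cite{DKMMN06}. For small $\epsilon$, Dwork, Rothblum, and Vadhan \cite{DRV10} replaced $k\epsilon$ by roughly $\sqrt{k}\,\epsilon$ at some cost in $\delta$, and Kairouz, Oh, and Viswanath \cite{KOV15} found the exact tradeoff. When the algorithms have different parameters, the best possible guarantee is
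\[
\Opt((\epsilon_1,\delta_1),\ldots,(\epsilon_k,\delta_k),\delta_g)
=\sup_{M_1,\ldots,M_k}\ \inf\{\epsilon_g\ge0\colon (M_1,\ldots,M_k)\text{ is }(\epsilon_g,\delta_g)\text{-DP}\},
\]
where $M_i$ ranges over $(\epsilon_i,\delta_i)$-DP algorithms and $\inf\emptyset=\infty$. Murtagh and Vadhan \cite{MV18} gave a formula for this function and determined its complexity.

\subsection{Our Results}

We give a simpler proof of their completeness theorem, including the formula on which it rests. For $S\subseteq[k]$, write $\bar S=[k]\setminus S$ and $\epsilon(S)=\sum_{i\in S}\epsilon_i$.

\begin{theorem}[Optimal Heterogeneous Composition \cite{MV18}]
\label{thm:formula}
Let $\epsilon_1,\ldots,\epsilon_k\ge0$ and $\delta_1,\ldots,\delta_k,\delta_g\in[0,1)$. Then $\Opt((\epsilon_1,\delta_1),\ldots,(\epsilon_k,\delta_k),\delta_g)$ is the smallest $\epsilon_g\ge0$ satisfying
\begin{equation}
\label{eq:formula}
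\frac{1}{\prod_i(1+e^{\epsilon_i})}\sum_{S\subseteq[k]}\max\left\{e^{\epsilon(S)}-e^{\epsilon_g}e^{\epsilon(\bar S)},0\right\}\le1-\frac{1-\delta_g}{\prod_i(1-\delta_i)},
\end{equation}
and is $\infty$ if there is none. The same guarantee holds under adaptive composition.
\end{theorem}

The proofs in \cite{KOV15,MV18} show that every private algorithm can be simulated from a variant of randomized response. The first obtains the simulator from Blackwell's theorem \cite{Bla53}, and the second builds it explicitly in two stages. We need no simulator. Our only step that uses privacy takes a nonnegative combination of the two inequalities in its definition, one for each order of the databases.

\begin{theorem}[\cite{MV18}]
\label{thm:main}
Computing $\Opt$ is $\#P$-complete. For every constant $\epsilon>0$, it remains so on instances with $\delta_1=\cdots=\delta_k=0$ and $\sum_i\epsilon_i\le\epsilon$.
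\end{theorem}

The original proof starts from a multiplicative partition problem and passes through three intermediate problems about roots of integers. Its privacy parameters are logarithms of these roots, so it must also round them and show that rounding does no harm. We start from the ordinary additive partition problem and take each $\epsilon_i$ to be an input integer times a tiny rational $h$. The parameters are then rational, the privacy curve has no corner between $0$ and $h$, and all subsets carry almost the same weight. The slope of the curve on this interval therefore counts subsets. We also carry out both binary searches needed to pass between the curve and its inverse $\Opt$. The approximation algorithm of \cite{MV18} is a separate result, which we do not revisit.

\paragraph{Related Work.}
Several ingredients come from earlier papers. The extremal algorithm and the conclusion of Lemma~\ref{lem:one}, in the language of hypothesis testing, are due to \cite{KOV15}; our contribution there is the short derivation. The induction in Lemma~\ref{lem:many} is a special case of the argument by which Zhu, Dong, and Wang compose dominating pairs \cite[Theorem 10]{ZDW22}; see also \cite{DRS22}. Extracting a count from the difference of two nearby values is a known method, and it appears in \cite{MV18}. The closest use to ours is by Gopalan, Nisan, and Roughgarden \cite{GNR15}, who reduce $\Part$ to computing the mean absolute value of a sum with random signs. Bhattacharyya et al.\ \cite{BGM23} use the method for the total variation distance between general product distributions. The way we evaluate a sum with a $\#P$ oracle is as in \cite{MV18}. The only result we use without proof is Valiant's theorem on perfect matchings \cite{Val79}.

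\section{Technical Preliminaries}

As in \cite{MV18}, outputs are discrete.\footnote{For $\Opt$ over general output spaces, read mass functions as densities and sums over outputs as integrals. The proof is unchanged.} The \emph{overlap} of two nonnegative functions on the output space is
\[
\ov(f,g)=\sum_y\min\{f(y),g(y)\}.
\]
For mass functions $P$ and $Q$, the maximum of $P(T)-e^\epsilon Q(T)$ over sets $T$ is $\sum_y\max\{P(y)-e^\epsilon Q(y),0\}=1-\ov(P,e^\epsilon Q)$. This gives a standard reformulation of privacy (see \cite{BO13}).

\begin{fact}
\label{fact:ov}
An algorithm is $(\epsilon,\delta)$-DP if and only if $\ov(P,e^\epsilon Q)\ge1-\delta$ whenever $P$ and $Q$ are its output distributions on two neighboring databases, taken in either order.
\end{fact}

Given the privacy parameters, put
\[
A=\sum_i\epsilon_i,\qquad Z=\prod_i(1+e^{\epsilon_i}),\qquad p_S=\frac{e^{\epsilon(S)}}{Z},\qquad \gamma=\frac{1-\delta_g}{\prod_i(1-\delta_i)},
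\]
and for $x\ge0$ define
\[
G(x)=\sum_{S\subseteq[k]}\min\{p_S,\,e^xp_{\bar S}\}.
\]
Since $\sum_Sp_S=1$, the left side of \eqref{eq:formula} is $1-G(\epsilon_g)$. Thus the formula to be proved is
\begin{equation}
\label{eq:inverse}
\Opt=\min\{x\ge0\colon G(x)\ge\gamma\}.
\end{equation}

\paragraph{Adaptive Composition.}
In the adaptive model \cite{DRV10,MV18}, an adversary who has seen $y_1,\ldots,y_{i-1}$ picks an $(\epsilon_i,\delta_i)$-DP algorithm $M_i$ and neighboring databases $D_{i,0},D_{i,1}$, and receives $y_i=M_i(D_{i,b})$ for a fixed secret bit $b$. The privacy inequality is required between the adversary's views for $b=0$ and $b=1$. It suffices to treat deterministic adversaries, since we can fix the adversary's coins and then average the inequality over them. Ordinary composition is the case in which the algorithms and a single pair of databases are fixed in advance.

\paragraph{Computing real-valued functions.}
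We use the model of \cite{MV18}. Inputs are rationals written in binary. To compute a real value is to return, given $q$, a rational within $2^{-q}$ of it (or to report that it is infinite). Time is measured against the input length plus $q$.

\section{Characterization of OptComp}

The worst case will be the following form of randomized response \cite{War65}.

\begin{definition}[\cite{KOV15}]
Let $w=e^\epsilon$. On input $0$, the algorithm $\tilde M_{(\epsilon,\delta)}$ outputs $0,1,2,3$ with respective probabilities
\[
\delta,\qquad\frac{(1-\delta)w}{1+w},\qquad\frac{1-\delta}{1+w},\qquad0.
\]
On input $1$, it uses the same probabilities in reverse order.
\end{definition}

We bound the overlap with arbitrary weights on the two distributions, so that the bound can be iterated.

\begin{lemma}
\label{lem:one}
Let $P,Q$ be the output distributions of an $(\epsilon,\delta)$-DP algorithm on neighboring databases, and let $w=e^\epsilon$. For all $s,t\ge0$,
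\[
\ov(sP,tQ)\ge\frac{1-\delta}{1+w}\bigl(\min\{sw,t\}+\min\{s,tw\}\bigr).
\]
The algorithm $\tilde M_{(\epsilon,\delta)}$ is $(\epsilon,\delta)$-DP, and on inputs $0$ and $1$ it attains equality.
\end{lemma}

\begin{proof}
Let $u=\min\{s,tw\}$ and $v=\min\{sw,t\}$. Since $w\ge1$, we have $u\le wv$ and $v\le wu$. These inequalities describe the cone spanned by $(1,w)$ and $(w,1)$, so $(u,v)=\lambda(1,w)+\mu(w,1)$ for some $\lambda,\mu\ge0$. At every output,
\[
\min\{sP,tQ\}\ge\min\{uP,vQ\}\ge\lambda\min\{P,wQ\}+\mu\min\{wP,Q\}.
\]
By Fact~\ref{fact:ov}, the right side sums to at least $(\lambda+\mu)(1-\delta)$, and $\lambda+\mu=(u+v)/(1+w)$.

For $\tilde M_{(\epsilon,\delta)}$, with its inputs in either order, outputs $1$ and $2$ contribute exactly the two terms of the bound, and outputs $0$ and $3$ contribute nothing. Taking $(s,t)=(1,w)$ gives overlap $1-\delta$, so the algorithm is $(\epsilon,\delta)$-DP by Fact~\ref{fact:ov}.
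\end{proof}

\begin{lemma}
\label{lem:many}
Let $P,Q$ be the distributions of $(y_1,\ldots,y_k)$ for the two values of $b$ in an adaptive composition with a deterministic adversary. For all $s,t\ge0$,
\[
\ov(sP,tQ)\ge\prod_i(1-\delta_i)\cdot\sum_{S\subseteq[k]}\min\{sp_S,tp_{\bar S}\}.
\]
Equality holds for the composition of $\tilde M_{(\epsilon_1,\delta_1)},\ldots,\tilde M_{(\epsilon_k,\delta_k)}$ on inputs $0$ and $1$.
\end{lemma}

\begin{proof}
We use induction on $k$. For $k=0$, both sides are $\min\{s,t\}$. For $k\ge1$, let $P',Q'$ be the two distributions of $y=(y_1,\ldots,y_{k-1})$, and let $w=e^{\epsilon_k}$. Each $y$ determines the last algorithm and its databases. Apply Lemma~\ref{lem:one} to them with weights $sP'(y)$ and $tQ'(y)$, and sum over $y$:
\[
\ov(sP,tQ)\ge\frac{1-\delta_k}{1+w}\bigl(\ov(swP',tQ')+\ov(sP',twQ')\bigr).
\]
Now apply the induction hypothesis to both overlaps. The first yields the terms with $k\in S$, and the second those with $k\notin S$. For the algorithms $\tilde M_{(\epsilon_i,\delta_i)}$, every step is an equality.
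\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Take $(s,t)=(1,e^x)$ in Lemma~\ref{lem:many}. By Fact~\ref{fact:ov}, if $G(x)\ge\gamma$ then every composition, adaptive or not, is $(x,\delta_g)$-DP. If $G(x)<\gamma$, the composition of the $\tilde M_{(\epsilon_i,\delta_i)}$ is not. As $G$ is continuous, this proves \eqref{eq:inverse}.
\end{proof}

\section{Hardness of OptComp}

A function is in $\#P$ if it counts the witnesses accepted by a polynomial-time verifier. A problem is \emph{$\#P$-easy} if it can be solved in polynomial time with an oracle for some $\#P$ function. It is \emph{$\#P$-hard} if an oracle for it lets us compute every $\#P$ function in polynomial time, and \emph{$\#P$-complete} if it is both.

By \eqref{eq:inverse}, $\Opt$ inverts $G$. To move between the two using approximate values, we need to know that $G$ is neither too steep nor too flat.

\begin{lemma}
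\label{lem:slope}
The function $G$ is nondecreasing and $1$-Lipschitz, with $0\le G\le1$ and $G(A)=1$. Moreover,
\[
G(x+\eta)-G(x)\ge\eta\,4^{-k}G(x)^2\qquad\text{whenever }0\le x\le x+\eta\le A.
\]
\end{lemma}

\begin{proof}
The term of $G$ indexed by $S$ lies in $[0,p_S]$, has slope between $0$ and $p_S$, and equals $p_S$ at $x=A$. This gives the first sentence. On $[0,A]$, the term $S=[k]$ equals $e^x/Z$, so $G(x+\eta)-G(x)\ge\eta e^x/Z$. Bounding each minimum by a geometric mean and using $e^A\le Z$, we get $G(x)\le2^k\sqrt{e^{x+A}}/Z\le2^k\sqrt{e^x/Z}$. Hence $e^x/Z\ge4^{-k}G(x)^2$.
\end{proof}

\begin{lemma}
\label{lem:easy}
The problem of computing $\Opt$ is $\#P$-easy.
\end{lemma}

\begin{proof}
We first evaluate $G$ at a rational $x\ge0$. Its term indexed by $S$ is
\[
g_S=\frac{\exp\left(\min\{-\epsilon(\bar S),\,x-\epsilon(S)\}\right)}{\prod_i(1+e^{-\epsilon_i})}.
\]
No exponent here is positive, so in time polynomial in $m$ and the input length we can compute an integer $n_S\ge0$ within $1$ of $2^mg_S$. The number of pairs $(S,j)$ with $1\le j\le n_S$ is a $\#P$ function, and dividing it by $2^m$ gives $G(x)$ to within $2^{k-m}$.

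If $\gamma>1$, then $\Opt=\infty$. Otherwise its value $x^*$ lies in $[0,A]$. Let $\eta=2^{-q-1}$ and $\tau=\eta\,4^{-k}\gamma^2/8$. Given $x\in[0,A]$, estimate $G(x)$ to within $\tau$.
\begin{itemize}
\item If the estimate is below $\gamma-\tau$, then $G(x)<\gamma$, so $x^*>x$.
\item Otherwise $G(x)\ge\gamma-2\tau\ge\gamma/2$. Either $x+\eta>A$, or Lemma~\ref{lem:slope} gives $G(x+\eta)\ge G(x)+2\tau\ge\gamma$. In both cases $x^*\le x+\eta$.
\end{itemize}
Binary search starting from $[\ell,r]=[0,A]$ therefore maintains $\ell\le x^*\le r+\eta$. After polynomially many steps $r-\ell\le\eta$, and $\ell$ is within $2^{-q}$ of $x^*$.
\end{proof}

For hardness we need the opposite direction.

\begin{lemma}
\label{lem:eval}
Given rationals $\epsilon_1,\ldots,\epsilon_k,x\ge0$, one can compute $G(x)$ in polynomial time with an oracle for $\Opt((\epsilon_1,0),\ldots,(\epsilon_k,0),\cdot)$.
\end{lemma}

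\begin{proof}
Let $\eta=2^{-q-2}$. Given a rational $\gamma\in(0,1)$, query the oracle at $\delta_g=1-\gamma$ with accuracy $\eta$. If the answer exceeds $x+\eta$, then $G(x)<\gamma$ by \eqref{eq:inverse}. Otherwise $G(x+2\eta)\ge\gamma$, so $G(x)\ge\gamma-2\eta$ by Lemma~\ref{lem:slope}. Binary search on $\gamma$ starting from $[\ell,r]=[0,1]$ therefore maintains $\ell-2\eta\le G(x)\le r$. After $q+2$ steps, $r$ is within $3\eta<2^{-q}$ of $G(x)$.
\end{proof}

\begin{definition}
An instance of $\Part$ is a list of nonnegative integers $a_1,\ldots,a_k$ in binary. Write $a(S)=\sum_{i\in S}a_i$, and call $S\subseteq[k]$ \emph{balanced} if $a(S)=a(\bar S)$ and \emph{heavy} if $a(S)>a(\bar S)$. The task is to count the balanced sets.
\end{definition}

The next fact is classical. We recall how it follows from Valiant's theorem that counting the perfect matchings of a bipartite graph is $\#P$-hard \cite{Val79}.

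\begin{fact}
\label{fact:part}
$\Part$ is $\#P$-hard.
\end{fact}

\begin{proof}
Given a graph on $[n]$ with $m$ edges, let $B=m+2$ and give the edge $uv$ weight $B^u+B^v$. The base-$B$ digits of the weight of an edge set are its degrees, so the perfect matchings are the edge sets of weight $K=\sum_vB^v$. Let $W$ be the total weight, and add one more item of weight $|W-2K|$. The balanced sets omitting this item are the edge sets of weight $\max\{K,W-K\}$. By complementation, these are as numerous as the perfect matchings, and they make up half of all balanced sets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:easy}, only hardness remains. Let $a_1,\ldots,a_k$ be an instance of $\Part$ with $N$ heavy sets. It has $2^k-2N$ balanced sets, so it suffices to find $N$. Fix a rational $c$ with $0<c\le\min\{\epsilon,1\}$, and set
\[
h=\frac{c\,2^{-k}}{8\,(1+\sum_ia_i)},\qquad\epsilon_i=ha_i,\qquad\delta_i=0.
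\]
These rationals have polynomial length, and $A+h=c\,2^{-k}/8$. In particular $\sum_i\epsilon_i\le\epsilon$.

The ratio $p_S/p_{\bar S}=e^{h(a(S)-a(\bar S))}$ is at least $e^h$ if $S$ is heavy, and at most $1$ otherwise. So for $x\in[0,h]$, the term of $G(x)$ indexed by $S$ is $e^xp_{\bar S}$ if $S$ is heavy, and the constant $p_S$ otherwise. Consequently
\begin{equation}
\label{eq:count}
2^k\cdot\frac{G(h)-G(0)}{h}=\sum_{S\text{ heavy}}\frac{e^h-1}{h}\cdot2^kp_{\bar S}.
\end{equation}
We have $1\le(e^h-1)/h\le e^h$. Also $e^{-A}\le2^kp_{\bar S}\le e^A$, because $2^k\le Z\le2^ke^A$. Each summand is therefore within $2(A+h)\le2^{-k}/4$ of $1$, and the sum is within $1/4$ of $N$.

By Lemma~\ref{lem:eval}, an oracle for $\Opt$ on these parameters gives $G(0)$ and $G(h)$ to within $2^{-k}h/16$ in polynomial time. This determines the left side of \eqref{eq:count} to within $1/8$, and rounding to the nearest integer gives $N$. The theorem follows from Fact~\ref{fact:part}.
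\end{proof}

\end{document}
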